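# Non-Interactive Key Exchange from Noisy Primitives: Black-Box Constructions Cannot Reduce the Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two parties who wish to agree on a secret key after exchanging one pair of simultaneous messages. The known protocols for this task from learning with errors (LWE) with polynomial modulus produce keys that differ with inverse-polynomial probability. In encryption and in interactive key agreement, such errors can be removed by generic transformations. We prove that non-interactive key exchange (NIKE) admits no black-box transformation of this kind.

We exhibit an oracle that provides NIKE with error $\varepsilon/2$, and relative to which every NIKE with a secret key bit has error at least $\varepsilon/2$, up to an arbitrarily small inverse polynomial. The bound allows a common reference string and adaptive queries. It holds even though the oracle also supplies noisy additive shares of any circuit applied to the parties' secrets, including circuits that call the oracle itself. As a further consequence, public-key encryption does not imply NIKE in a black-box way, even with error $0.49$.

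## I. Introduction

The Diffie–Hellman protocol [1] has a feature that has proved hard to reproduce from other assumptions: neither message depends on the other. Two users who have each published a key therefore share a secret without further communication. LWE [2] and learning parity with noise [3] offer an analogue in which the two users obtain values that are close but unequal. Rounding these values yields a common bit unless they straddle a rounding boundary.

This failure has negligible probability if the modulus is superpolynomially larger than the noise, a choice that costs a stronger assumption and larger keys [4]. With a polynomial modulus it has inverse-polynomial probability. Guo, Kamath, Rosen and Sotiraki [5] asked whether this error can be avoided, and recent lattice-based schemes still face the same choice [6], [7].

The subject of this article is the most direct route to an answer, *correctness amplification*. One takes a NIKE that errs with small probability and, using it as a subroutine, builds one that errs with negligible probability. Such transformations exist for encryption and for interactive key agreement [8], [9]. They send redundant information about the noisy key, which a NIKE cannot do because the key is undefined until both messages have been sent.

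Witsenhausen's theorem [10] shows that independent repetition followed by local processing does not help. A general construction can do much more. It can put arbitrary data in its messages, and derive new secret keys from earlier noisy keys. With lattice tools [11], it can even compute its own earlier errors under encryption and try to cancel them. The challenge is to handle all such strategies together.

We prove that none of them reduces the error (Theorem 1). The proof has two ingredients:

- Witsenhausen's bound survives when each pair of noisy bits is shifted by an arbitrary function of all earlier pairs. This accounts for error correction under encryption.
- After polynomially many queries by an eavesdropper, the parties' answers split into randomness she can access, independent private randomness, and one source of the above kind.

Section II describes the model. Section III treats the simplest protocols, in which the first ingredient can be seen in isolation. Arbitrary protocols are then handled in two steps, in Sections IV and V.

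The closest earlier results are those of [5]. They concern parties who exchange LWE samples and then apply reconciliation functions. Negligible error is ruled out if these functions begin with an inner product or, assuming LWE, if one of them ignores its party's LWE noise. Our theorem restricts neither the messages nor the reconciliation, and instead idealizes the primitive. Rudich [12] and Montgomery and Patranabis [13] separate key exchange protocols by their number of rounds. Our statement about encryption is in that spirit, but round separations do not address amplification, where both protocols are non-interactive.

Several of our tools are borrowed. Learning likely queries is due to Impagliazzo and Rudich [14] and to Barak and Mahmoody [15]. Oracles that accept circuits with oracle gates appear in [16], [17]. Our bound for long keys extends the hypercontractive argument of Bogdanov and Mossel [18]. Beigi and Gohari [19] prove related monotonicity results for adaptively wired no-signalling boxes.

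## II. Preliminaries

### A. Notation

The security parameter is $\lambda$, and $\oplus$ is addition modulo 2. Distances between distributions are in total variation. The *view* of an algorithm consists of its input, its coins, and the query–answer pairs it sees.

### B. Problem statement

**Definition 1.** A NIKE protocol consists of oracle algorithms $\mathsf{Gen},A_1,B_1,A_2,B_2$. First, $\mathsf{Gen}$ outputs a reference string $\sigma$. Then $A_1(\sigma)$ and $B_1(\sigma)$, with independent coins, output messages $m_A$ and $m_B$. Finally, with $V_A,V_B$ denoting the views of $A_1,B_1$, the keys are
$$a=A_2(V_A,m_B),\qquad b=B_2(V_B,m_A).$$
The *error* is $\Pr[a\ne b]$. An eavesdropper receives $(\sigma,m_A,m_B)$. A protocol with one-bit keys is *secure* if no efficient eavesdropper predicts $b$ with non-negligible advantage over $1/2$.

We take $A_2,B_2$ to be deterministic, since their coins can be drawn in the first stage.

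A *fully black-box construction* [20] of NIKE from a primitive consists of a polynomial-time protocol and a polynomial-time reduction. The protocol must meet its error bound for every correct implementation of the primitive, efficient or not. Given oracle access to an implementation and to any eavesdropper that breaks the protocol, the reduction must break that implementation. We ask whether NIKE with negligible error has such a construction from NIKE with inverse-polynomial error.

### C. Tools: The noisy sharing oracle

Fix numbers $\varepsilon(n)\in(0,1]$ for $n\ge1$. A *noise bit* at length $n$ equals 1 with probability $\varepsilon(n)/2$. A *circuit* has two $n$-bit inputs and one output bit, and may contain gates that query the oracle defined next. Its description length $|C|$ is at least the total number of wires entering these gates. Malformed queries receive a fixed answer.

**Definition 2.** The random oracle $O$ answers two kinds of queries.

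1. For each $n$, $\mathsf{Key}:\{0,1\}^n\to\{0,1\}^{3n}$ is an independent uniform injection. Its inputs are *secrets*, and strings in $\{0,1\}^{3n}$ are *handles*. A handle is *live* if it has a preimage and *dead* otherwise.

2. A *cell* is a triple $c=(h_0,h_1,C)$ and holds two bits $c[0],c[1]$. If either handle is dead, these bits are independent and uniform. If $h_0=\mathsf{Key}(s_0)$ and $h_1=\mathsf{Key}(s_1)$, then $c[0]$ is uniform and
$$c[1]=c[0]\oplus C^O(s_0,s_1)\oplus(\text{a fresh noise bit}).$$
The query $\mathsf{Share}(i,s,h,C)$ returns $c[i]$ for the cell with $h_i=\mathsf{Key}(s)$ and $h_{1-i}=h$.

The two queries that read the two bits of a cell are *twins*. The *size* of $\mathsf{Key}(s)$ is $|s|$, and that of $\mathsf{Share}(i,s,h,C)$ is $|s|+|C|$. The queries made by $C$ have total size at most $|C|$, so they involve only shorter circuits. The cells can therefore be generated in order of increasing $|C|$.

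An algorithm has *cost* $T$ if its queries have total size at most $T$, whatever answers it receives. Its computation is unrestricted, and "efficient" means polynomial cost.

**Proposition 1.** Relative to $O$, the following are secure against adversaries of polynomial cost.

(i) *NIKE with error $\varepsilon(\lambda)/2$.* The parties publish the handles $h_A,h_B$ of uniform $\lambda$-bit secrets. Each reads its own bit of the cell $(h_A,h_B,C_0)$, where $C_0$ is the zero circuit.

(ii) *Noisy shares of any circuit.* Parties with inputs $x,y$ of equal length publish the handles of $(x,r)$ and $(y,r')$, with $r,r'$ uniform in $\{0,1\}^\lambda$. The handles hide the inputs, and each cell on them gives noisy additive shares of a circuit's value.

(iii) *Public-key encryption with negligible error*, if $\varepsilon(n)$ is a constant below 1.

Moreover, each fixed adversary has negligible advantage for almost every $O$.

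The proof is in the Appendix. Item (ii) idealizes the interface of spooky encryption [11].

### D. Tools: Conditioning the oracle

We now fix $T$, discard all queries of size above $T$, and put
$$t=4T,\qquad \varepsilon=\min_{n\le T}\varepsilon(n).$$

A *record* is a set of query–answer pairs that has positive probability under $O$ and contains $\mathsf{Key}(s)$ whenever it contains a query $\mathsf{Share}(i,s,h,C)$. We write $O|D$ for the law of $O$ conditioned on a record $D$. The record is *closed* if, for every cell with both bits recorded, it also contains the queries made by $C(s_0,s_1)$.

**Lemma 1.** If $D$ is closed, $O|D$ can be generated as follows. Choose the $\mathsf{Key}$ tables uniformly among injections agreeing with $D$. Then visit the cells in order of increasing $|C|$, keeping all recorded bits.

- If the cell has a dead handle, draw its unrecorded bits uniformly.
- Otherwise, if neither bit is recorded, draw one of them uniformly. The choice of bit may depend on $D$ and the tables. If one bit remains unset, obtain it from the other by adding $C^O(s_0,s_1)$ and a fresh noise bit.

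In particular, a handle of length $3n$ that is not a $\mathsf{Key}$ answer in $D$ is live with probability at most $4^{-n}$.

*Proof.* Given the tables, the probability of an assignment to the cells is a product. A cell with a dead handle contributes $1/4$. Any other cell contributes $\frac12p_n(c[0]\oplus c[1]\oplus C^O(s_0,s_1))$, where $p_n$ is the law of the noise bit.

On assignments agreeing with $D$, a fully recorded cell contributes a constant, because $D$ is closed. For any other cell, summing its factor over its unrecorded bits gives $1$ or $1/2$, regardless of the tables and of earlier cells. Normalizing each factor gives the stated procedure. Finally, if $D$ contains $k$ secrets of length $n$, the probability of being live is $(2^n-k)/(2^{3n}-k)\le4^{-n}$. ∎

Any algorithm can be made *careful* without changing its output. A careful algorithm starts from a given closed record and adds its own queries to it. To ask $\mathsf{Share}(i,s,h,C)$, it first asks $\mathsf{Key}(s)$ and then proceeds as follows.

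- If its record shows that $h=\mathsf{Key}(s')$, it asks $\mathsf{Key}(s')$ again and runs $C$ on the two secrets, asking the queries of $C$ carefully. It then asks the query and its twin.
- Otherwise it asks the query alone. We call this a *one-sided* query.

Its record is closed at all times. By induction on size, a query of size $k$ leads to at most $4k$ queries, none of larger size. Thus the careful version of an algorithm of cost $T$ makes at most $t$ queries.

Let $n_0\ge0$ be an integer and $\theta=4^{-n_0}$. Call a record *initialized* if it is closed and contains the full $\mathsf{Key}$ tables at all lengths up to $n_0$. Lemma 1 gives the following.

> **(F)** If a careful algorithm starts from an initialized record $D$ and runs on $O|D$, then each handle it names without knowing a preimage is live with probability at most $\theta$.

## III. Agreement over an isolated pair of handles

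**Example 1.** Suppose that the parties publish one handle each and read only cells on this pair. They might read $k$ noisy key bits, and then use further circuits that recompute those bits on both sides and output a syndrome of the disagreements. The syndrome arrives as noisy shares, whose errors can be computed by longer circuits, and so on.

Fix the secrets, the tables, and the uniform bits and noise bits of all other cells. Ordered by circuit length, the parties' bits then have the following form.

**Definition 3.** Pairs of bits $(X_j,Y_j)_{j\le m}$ form an *$\varepsilon$-steered source* if, conditional on the earlier pairs, $X_j$ is uniform and
$$Y_j=X_j\oplus z_j\oplus N_j.$$
Here $z_j$ is a function of the earlier pairs, and $N_j$ is an independent bit of mean $\varepsilon_j/2$, with $\varepsilon\le\varepsilon_j\le1$.

Each of the strings $X,Y$ is uniform. The pairs need not be independent, so the usual tensorization statement does not apply directly.

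**Lemma 2.** Let $(X,Y)$ be $\varepsilon$-steered and let $X',Y'$ be independent and uniform. For functions $f,g$, put $p=\Pr[f(X)=g(Y)]$ and $p_0=\Pr[f(X')=g(Y')]$.

(i) If $f,g$ are bit-valued, then $1-p\ge\varepsilon(1-p_0)$.

(ii) In general, $p\le p_0^{\varepsilon/(2-\varepsilon)}$.

*Proof.* (i) Encode the values as $\pm1$, with means $\mu_f,\mu_g$. Let $\mathcal F_j$ be generated by the first $j$ pairs. Given $\mathcal F_j$, the remaining bits of $X$ are independent and uniform. Hence
$$\mathbb E[f\mid\mathcal F_j]-\mathbb E[f\mid\mathcal F_{j-1}]=\alpha_j(-1)^{X_j},$$
where $\alpha_j$ depends only on $X_1,\dots,X_{j-1}$. Likewise, the increments for $g$ are $\beta_j(-1)^{Y_j}$. Both are martingale differences for the same filtration, so
$$\mathbb E[fg]-\mu_f\mu_g=\sum_j(1-\varepsilon_j)\,\mathbb E[\alpha_j\beta_j(-1)^{z_j}]\le(1-\varepsilon)\sqrt{(1-\mu_f^2)(1-\mu_g^2)}.$$
The last step uses Cauchy–Schwarz and $\sum_j\mathbb E\alpha_j^2=1-\mu_f^2$, with the same identity for $g$. The square root is at most $1-\mu_f\mu_g$. Therefore $1-\mathbb E[fg]\ge\varepsilon(1-\mu_f\mu_g)$, which is (i).

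(ii) Let $r=2-\varepsilon$. We use the two-point hypercontractive inequality [21]: if $U,U'$ are uniform bits with correlation at most $1-\varepsilon$ in absolute value, then $\mathbb E[\varphi(U)\psi(U')]\le\|\varphi\|_r\|\psi\|_r$.

Apply it to the last pair, conditional on the others, and induct on $m$. This gives $\mathbb E[\Phi(X)\Psi(Y)]\le\|\Phi\|_r\|\Psi\|_r$ for all nonnegative $\Phi,\Psi$. Put $w_v=\Pr[f=v]\Pr[g=v]$ and $\kappa=\varepsilon/(2-\varepsilon)$. Taking indicators and applying Hölder's inequality,
$$p\le\sum_vw_v^{1/r}\le\Big(\sum_vw_v\Big)^{\kappa}\Big(\sum_v\sqrt{w_v}\Big)^{1-\kappa}\le p_0^{\kappa}.\qquad∎$$

*Remark 1.* Lemma 2 says that parties who nearly always agree would still usually agree if their source were replaced by independent bits. We will show that an eavesdropper can imitate Alice once this replacement has been made.

## IV. Arbitrary protocols, Step 1: Separating the views

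A general protocol may publish some secrets, hide others, and create new ones after the messages are exchanged. This section locates the steered source inside such a protocol. Throughout, $E$ is the eavesdropper's record and $P_A,P_B$ are the parties' first-stage records.

### A. Local oracles

Fix a closed record $E$. The *shared randomness* is $R=(G,u,\nu)$. Here $G$ is a family of $\mathsf{Key}$ tables distributed as under $O|E$, and each cell $c$ has a uniform bit $u_c$ and a noise bit $\nu_c$. The *private randomness* $\rho=(u',\nu')$ consists of another uniform bit and noise bit for each cell. By default all these variables are independent.

Let $P$ be a record consistent with $E$. A secret is *owned* if its $\mathsf{Key}$ query lies in $P\setminus E$, and *open* otherwise. The recorded handle of an owned secret is also called owned.

The *local oracle* $L_P$ answers $\mathsf{Key}$ queries from $P$ on owned secrets and from $G$ on open secrets. If this map is not injective, $L_P$ answers all queries with zeros. Otherwise it answers $q=\mathsf{Share}(i,s,h,C)$, with cell $c$, by the first applicable rule. We write $s'$ for the preimage of $h$ under this map, if there is one.

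1. If $q$ is in $E\cup P$, return its recorded answer.

2. Suppose that one of the following holds:
   - $h$ has no preimage;
   - $s$ is open and $s'$ is owned;
   - $s,s'$ are both open or both owned, $i=0$, and the twin of $q$ is not in $E$.

   Return $u_c$ if $s$ is open, and $u'_c$ if $s$ is owned.

3. Otherwise return the twin's answer, plus $C^{L_P}(s_0,s_1)$, plus a noise bit. The noise bit is $\nu_c$ if both secrets are open and $\nu'_c$ if not.

In rule 3, the twin is answered by rule 1 or 2. By Lemma 1, the oracle $L_\emptyset$, which uses only $R$, has law $O|E$.

The *trace* of a query is the set of queries consulted in answering it. For a $\mathsf{Key}$ query it is the query itself. For $q$ as above it contains $q$ and $\mathsf{Key}(s)$. If rule 1 does not apply and $s'$ exists, it also contains $\mathsf{Key}(s')$ and the twin. Under rule 3 it further contains the traces of the queries of $C$. A query of size $k$ has a trace of at most $4k$ queries.

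**Definition 4.** A triple of records $(E,P_A,P_B)$ is *admissible* if:

- $E$ is closed and $D=E\cup P_A\cup P_B$ is a record;
- $P_A\setminus E$ and $P_B\setminus E$ are disjoint;
- for $X\in\{A,B\}$ and each $\mathsf{Share}(i,s,h,C)$ in $P_X$, either $h$ is not a $\mathsf{Key}$ answer in $D$, or $P_X$ contains the twin and the queries made by $C(s_0,s_1)$.

In this case $D$ is closed. Let $L_A,L_B$ be the local oracles of $P_A,P_B$. They use the same $R$ and have private randomness $\rho_A=(u^A,\nu^A)$ and $\rho_B=(u^B,\nu^B)$. A *cross cell* has one handle owned by each party. The *cross bits* are the pairs $(u^A_c,u^B_c)$ for these cells.

**Lemma 3.** Let $(E,P_A,P_B)$ be admissible with $|P_A|,|P_B|\le t$. Suppose that $E$ is initialized, or that all secrets in $P_A\cup P_B$ are longer than $n_0$. Then $O\sim O|D$ can be coupled with $(R,\rho_A,\rho_B)$ so that the following hold.

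(a) The components of $(R,\rho_A,\rho_B)$ other than the cross bits have their default joint law. Conditional on them, the cross bits form an $\varepsilon$-steered source. In particular, each of $(R,\rho_A)$ and $(R,\rho_B)$ has its default law.

(b) With probability at least $1-4t\theta$, every query $q$ satisfies all of the following:

- if its trace under $L_A$ avoids $P_B\setminus E$, then $O(q)=L_A(q)$;
- if its trace under $L_B$ avoids $P_A\setminus E$, then $O(q)=L_B(q)$;
- if its trace under $L_\emptyset$ avoids $D\setminus E$, then $O(q)=L_\emptyset(q)$.

*Proof.* Let $Z$ consist of the owned handles, together with the arguments $h$ of queries in $P_A\cup P_B$ that are not $\mathsf{Key}$ answers in $D$. Then $|Z|\le2t$. Draw all variables except the cross bits. If $G$ takes a value in $Z$, declare failure and draw the cross bits independently. By Lemma 1, failure has probability at most $2t\theta$.

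*Construction.* In the absence of failure we build an oracle $O^*$. Its tables follow $P_A,P_B$ on owned secrets and $G$ elsewhere, so they are injective. Visit the cells in order of increasing $|C|$.

In a cell that is not a cross cell, at most one party owns a handle. Apply rules 1–3 with the tables of $O^*$, the recorded answers of $D$, and that party's private randomness. Circuits are evaluated on $O^*$.

No bit of a cross cell is recorded. Indeed, a query reading such a bit uses an owned secret, so it could only lie in its owner's record. Admissibility would put its twin, and hence the other party's secret, in the same record. This contradicts disjointness. For a cross cell, draw Alice's bit $u^A_c$ uniformly and let Bob's bit be
$$u^B_c=u^A_c\oplus C^{O^*}(s_0,s_1)\oplus(\text{a fresh noise bit}).$$
The circuit value is determined by the variables drawn at the start and the earlier cross bits. This proves (a).

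*The law of $O^*$.* Every cell read in $P_A\cup P_B$ is fully recorded or has a dead handle. So if a cell has two live handles and exactly one recorded bit, that bit is recorded in $E$, and rule 3 derives the other from it. The construction is therefore an instance of the procedure in Lemma 1.

Conditional on no failure, the tables are uniform among injections that agree with $D$ and leave the non-owned members of $Z$ dead. Under $O|D$, the latter condition fails with probability at most $2t\theta$. Hence we can couple $O$ to equal $O^*$, with no failure, except with probability $4t\theta$.

*Agreement.* We compare $L_A$ with $O^*$ by induction on size. Let the trace of $q$ avoid $P_B\setminus E$. No secret in the trace is owned by Bob, so all its $\mathsf{Key}$ answers agree. Recorded answers also agree. It remains to consider $q=\mathsf{Share}(i,s,h,C)$ outside $D$.

If $h$ has a preimage under $L_A$, that preimage is in the trace and is also its preimage under $O^*$. Both oracles then apply the same rule with the same random bits, and the circuit values agree by induction.

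If $h$ has no preimage under $L_A$, then under $O^*$ it is dead or owned by Bob. In either case both oracles return $u_c$ if $s$ is open, and $u^A_c$ if Alice owns $s$.

The argument for $L_B$ is symmetric. For $L_\emptyset$, all secrets in the trace are open. A handle without a preimage under $G$ is dead or owned under $O^*$, and both oracles then return $u_c$. The other case is as before. ∎

### B. Learning the likely queries

**Lemma 4.** Let $Q\ge1$ and $t\theta\le\xi<1$, and let $D_0$ be initialized. Run the careful version of an algorithm of cost $T$, starting from $D_0$, on $O|D_0$. Let $V$ be its view, $P$ the set of query–answer pairs it asks, and $m$ its output.

There is a deterministic careful learner that receives $m$ and ends with a closed record $E\supseteq D_0$. It makes $\mathrm{poly}(T,Q,1/\xi)$ queries, with a bound independent of $D_0$, and it satisfies the following.

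(a) Except with probability $\xi$ over $(m,E)$, every query $q$ outside $E$ has
$$\Pr[q\in P\mid m,E]\le\tau:=\frac{\xi}{4TQ}.$$

(b) Let another algorithm receive $(m,E)$ and make at most $Q$ queries. Replacing its oracle by a fresh sample of $O|E$ changes the joint law of $(V,m,E)$ and its view by at most $7\xi$.

*Proof.* As long as some query outside the learner's current record belongs to $P$ with conditional probability above $\tau$, the learner carefully asks the first such query. It stops after at most $\lceil t/(\tau\xi)\rceil$ rounds.

The selected queries are distinct, and at most $t$ of them lie in $P$. The expected number of rounds is therefore at most $t/\tau$. Markov's inequality gives (a).

Given $(V,m,E)$, the oracle has law $O|(E\cup P)$. The triple $(E,P,\emptyset)$ is admissible unless a one-sided query in $P$ has a live argument $h$. By (F), this has probability at most $\xi$. Apply Lemma 3 to admissible triples, and draw $R$ independently for the others.

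The conditional law of $R$ depends only on $E$, so $L_\emptyset$ can serve as the fresh sample of $O|E$. When the other algorithm runs on $L_\emptyset$, its traces contain at most $4TQ$ queries and are independent of $V$ given $(m,E)$. When (a) holds, they meet $P\setminus E$ with probability at most $\xi$. By Lemma 3(b), the two runs differ with probability at most $\xi+\xi+\xi+4\xi$. ∎

## V. Arbitrary protocols, Step 2: The eavesdropper

### A. The main theorem

**Theorem 1.** Consider a NIKE protocol relative to $O$ in which each algorithm has cost $T$, and let $\varepsilon=\min_{n\le T}\varepsilon(n)$. For every $\delta\in(0,1)$ there is an eavesdropper of cost $\mathrm{poly}(T/\delta)$ whose output $e$ satisfies the following.

(i) If the keys are bits, then
$$\Pr[a\ne b]\ \ge\ \varepsilon\,\Pr[e\ne b]-\delta.$$

(ii) For keys of any length,
$$\Pr[a=b]\ \le\ \big(\Pr[e=b]+\delta\big)^{\varepsilon/(2-\varepsilon)}+\delta.$$

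*Remark 2.* For a secure key bit, $\Pr[e\ne b]$ is negligibly close to $1/2$. The error is then at least $\varepsilon/2$, up to any inverse polynomial. When $\varepsilon(n)$ is constant, the single-cell protocol of Proposition 1(i) attains this value, so the coefficient in (i) is sharp.

*Outline of the proof.* The eavesdropper learns the likely queries of $\mathsf{Gen}$, of Bob and of Alice, in that order. The parties' views are then nearly independent. She samples a second view for Alice and completes Alice's computation from it, supplying the private randomness herself. Her output differs in distribution from Alice's only through the cross bits, whose effect is bounded by Lemma 2.

*Proof.* Let $\xi$ be a sufficiently small absolute constant times $\delta$, and put $n_0=\lceil\log_4(t/\xi)\rceil$. Thus $t\theta\le\xi$. All constants in $O(\xi)$ are absolute.

*The eavesdropper.* She performs five steps.

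1. Read the $\mathsf{Key}$ tables at all lengths up to $n_0$.
2. Starting from this record, run the learner for $\mathsf{Gen}$ on $\sigma$, with parameter $Q_1$. Call the result $E_0$.
3. Starting from $E_0$, run the learner for $B_1(\sigma)$ on $m_B$, with parameter $Q_2$. Call the result $E_1$.
4. Starting from $E_1$, run the learner for $A_1(\sigma)$ on $m_A$, with parameter $Q_3$. Call the result $E$.
5. Sample a view $V'$ of $A_1$, with record $P'$, from the conditional law given $(m_A,E)$ used in step 4. Sample private randomness $\rho'$. Output the result of $A_2(V',m_B)$ on a simulation of $L_{P'}$.

Each learner computes its probabilities as in Lemma 4. That is, it assumes an oracle conditioned only on its starting record, and an algorithm that is careful from that record.

*The simulation in step 5.* The eavesdropper treats her oracle as $L_\emptyset$ and queries it carefully from $E$. She follows rules 1–3, and treats a handle as having no preimage under $G$ unless her record supplies one. She obtains values of $G$ by $\mathsf{Key}$ queries, and the other shared bits as follows.

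- If rule 2 requires $u_c$, she asks the query itself. If its argument $h$ is dead under $G$, the answer is $u_c$. If she knows a preimage, she obtains both bits of the cell. Neither is recorded in $E$, so the bit of index 0 is $u_c$.
- If rule 3 requires $\nu_c$, she knows both secrets. A careful query gives both bits and $C^{L_\emptyset}(s_0,s_1)$. Their sum is $\nu_c$, since the cell is not fully recorded in $E$.

On the oracle $L_\emptyset$, this simulation is exact unless an owned handle of $P'$, or a handle she treats as dead, is live under $G$. By (F), this has probability at most $2t\theta\le2\xi$. The traces of $A_2$ contain at most $t$ queries, so she makes at most $4Tt$ queries.

*Parameters.* Put $Q_3=4Tt$. Let $Q_2\ge Q_3$ bound the number of queries made by the careful $A_1$ and step 4 together. Let $Q_1$ bound the queries of both parties, with careful first stages, and of steps 3–5. Lemma 4 allows these choices in the order $Q_3,Q_2,Q_1$. All are polynomial in $T/\delta$, as is $2^{n_0}$.

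We now modify the experiment three times. Each modification changes the law of $(a,b,e)$ by $O(\xi)$.

*First modification: removing the setup.* Everything after step 2, including both parties, is one algorithm that receives $(\sigma,E_0)$ and makes at most $Q_1$ queries. By Lemma 4(b), we may run it on a fresh sample of $O|E_0$. We condition on $(\sigma,E_0)$ in what follows.

Run the careful $B_1$ from $E_0$, then step 3, then the careful $A_1$ from $E_1$, then step 4. Let $V_A,V_B$ be the parties' views and $P_A,P_B$ the pairs they ask. Put $W=(m_B,E_1,m_A,E)$. Conditional on $(W,V_A,V_B)$, the oracle has law $O|(E\cup P_A\cup P_B)$.

Except with probability $2\xi$, every one-sided query of either party has a dead argument. For Bob this is (F). For Alice, first consider her careful run from $E_0$. Her input does not include $m_B$, so (F) applies to this run too. If all its one-sided arguments are dead, the larger record $E_1$ supplies no further preimages for them. Her careful run from $E_1$ then asks exactly the same queries.

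This is the step that uses simultaneity. It establishes every condition of admissibility except disjointness.

*Second modification: independent views.* Generate $(W,V_A,V_B)$ by running $A_1$ and step 4 on a fresh sample of $O|E_1$. By Lemma 4(b), its law changes by at most $7\xi$. Now $V_A$ and $V_B$ are independent given $W$, and $V'$ is an independent copy of $V_A$ given $W$.

By Lemma 4(a), except with probability $2\xi$ over $W$,
$$\Pr[q\in P_X\mid W]\le\frac{\xi}{4TQ_3}\qquad\text{for all }q\notin E,\ X\in\{A,B\}.\tag{1}$$
When (1) holds, independence shows that $P_A\setminus E$ and $P_B\setminus E$ intersect with probability at most $\xi$. So the triple is admissible except with probability $O(\xi)$. For admissible triples, run the second stages and step 5 on $O|(E\cup P_A\cup P_B)$. For the others, use arbitrary outputs.

*Third modification: local oracles.* For admissible triples, draw $(R,\rho_A,\rho_B)$ by Lemma 3. For the others, use the default law. Redefine
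$$a=A_2^{L_A}(V_A,m_B),\qquad b=B_2^{L_B}(V_B,m_A),\qquad e=A_2^{L_{P'}}(V',m_B),$$
where $L_{P'}$ uses $(R,\rho')$.

By Lemma 3(a), the law of $(R,\rho_A)$ given $(W,V_A,V_B)$ depends only on $E$. Alice's traces under $L_A$ are therefore independent of $V_B$ given $W$. When (1) holds, they meet $P_B\setminus E$ with probability at most $\xi$. The same holds with the parties exchanged.

Likewise, the traces of step 5 on $L_\emptyset$ contain at most $4TQ_3$ queries and are independent of $(V_A,V_B)$ given $W$. When (1) holds, they meet $(P_A\cup P_B)\setminus E$ with probability at most $2\xi$. Lemma 3(b) and the accuracy of the simulation show that this modification also costs $O(\xi)$.

*Applying Lemma 2.* In the final experiment, let $\tilde a,\tilde b$ be the parties' outputs when the cross bits are replaced by independent uniform bits. After this replacement, $R$, $(V_A,\rho_A)$ and $(V_B,\rho_B)$ are independent given $W$. Their joint law is that of $R$, $(V',\rho')$ and $(V_B,\rho_B)$. Hence
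$$(\tilde a,\tilde b)\ \text{ has the same law as }\ (e,b).\tag{2}$$

Condition on $W,V_A,V_B$ and on all of $(R,\rho_A,\rho_B)$ except the cross bits. Then $a$ is a function of Alice's cross bits and $b$ is a function of Bob's. These bits form an $\varepsilon$-steered source. Apply Lemma 2, average, and use (2) and the concavity of $x^{\varepsilon/(2-\varepsilon)}$. In the final experiment we obtain
$$\Pr[a\ne b]\ge\varepsilon\Pr[e\ne b]\ \ \text{for bit keys},\qquad \Pr[a=b]\le\Pr[e=b]^{\varepsilon/(2-\varepsilon)}.$$
These inequalities are preserved by averaging over $(\sigma,E_0)$. The original experiment is within $O(\xi)\le\delta/2$ of the final one, which proves both claims. ∎

### B. Consequences

**Corollary 1.**

(i) Fix $c>0$. No fully black-box construction turns every one-bit NIKE with error at most $n^{-c}$ at each security parameter $n$ into a NIKE whose error is bounded by a fixed negligible function.

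(ii) Fix $\eta<1/2$. There is no fully black-box construction, from public-key encryption, of one-bit NIKE with error at most $\eta$ for all large $\lambda$.

*Proof.* (i) Take $\varepsilon(n)=n^{-c}$. Call $n$ *bad* if the protocol of Proposition 1(i) errs on more than an $n^{-c}$ fraction of the $4^n$ pairs of secrets. By the Chernoff bound, this has probability at most $\exp(-4^nn^{-c}/6)$. Almost surely there are finitely many bad lengths. Let $I_O$ use that protocol at good lengths and a constant key at bad lengths. It meets the required error bound for every $O$.

Apply the supposed construction to $I_O$. Relative to $O$, we can implement the result at polynomial cost by testing the lengths up to $\log_2\lambda$ and treating all others as good. This changes its average error negligibly. For almost every $O$, it changes nothing once $\lambda$ is large.

Theorem 1(i), with $\delta=\varepsilon\lambda^{-2}$, gives an eavesdropper of polynomial cost whose average error is at most $2\lambda^{-2}$ for large $\lambda$. By Markov's inequality and Borel–Cantelli, for almost every $O$ her error is eventually at most $1/4$. The reduction therefore breaks $I_O$ almost surely.

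With the finite set of bad lengths hardwired, the reduction combined with the eavesdropper is one of countably many adversaries of polynomial cost. Proposition 1 says that almost surely none of them succeeds, a contradiction.

(ii) Take a constant $\varepsilon\in(2\eta,1)$ and use the encryption scheme of Proposition 1(iii). By Fatou's lemma, the constructed NIKE has average error at most $\eta+o(1)$. Theorem 1(i), with a small constant $\delta$, gives an eavesdropper whose average error is eventually below $1/2$ by a constant.

On a set of oracles of positive probability, she therefore has constant advantage for infinitely many $\lambda$. The reduction breaks the encryption scheme on that set, contradicting Proposition 1. ∎

A *non-interactive multiplication* protocol has the syntax of Definition 1, except that Alice and Bob have input bits $x,y$ and require $a\oplus b=xy$. Each message must hide its sender's input, even from an adversary holding the other party's view. The connection between this task and key exchange goes back to [22].

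**Corollary 2.** If $\varepsilon(n)\ge n^{-c}$, there is no non-interactive multiplication with polynomial cost and negligible error relative to $O$. Thus the noisy shares of Proposition 1(ii) cannot be made reliable even for one AND gate.

*Proof.* On inputs $(0,0)$ the protocol is a NIKE. Theorem 1 gives an eavesdropper with $e=a=b$, except with probability $o(1)$. Run this eavesdropper on the other inputs.

The event $e=a$ can be tested from Alice's view and the messages, so its probability changes negligibly when $y$ changes. Similarly, the probability of $e=b$ changes negligibly when $x$ changes. Since $a=b$ on $(1,0)$ and $(0,1)$, we get $e=a=b$ on both, with probability $1-o(1)$. One more change of input gives $e=a$ and $e=b$ on $(1,1)$, where correctness requires $a\ne b$. ∎

## VI. Concluding Remarks

We have shown that correctness amplification for NIKE is impossible by black-box means, and have determined the least error attainable for a secret bit at any constant noise level. The conclusion persists when the parties can compute on their own errors under encryption.

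The theorem does not decide whether polynomial-modulus LWE implies NIKE with negligible error by some other method. It shows that such a construction must use more than the interface of Definition 2, for example algebraic relations among the noise terms. Two cases outside our model are honest parties that make quantum queries, and homomorphic secret sharing with private evaluation keys from a dealer [23].

## Appendix: Proof of Proposition 1

The error in (i) and the correctness in (ii) follow from Definition 2.

For (iii), the public key is the handle $h$ of a uniform $\lambda$-bit secret. Let $C_1,\dots,C_\lambda$ be distinct circuits computing zero. To encrypt a bit $\mu$, choose a uniform secret $s'$ and send $\mathsf{Key}(s')$ together with the bits
$$\mu\oplus\mathsf{Share}(1,s',h,C_j),\qquad j\le\lambda.$$
The receiver adds its own bit of each cell and takes a majority. The average error is $2^{-\Omega(\lambda)}$. By Markov's inequality and Borel–Cantelli, the error is negligible for almost every $O$.

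For security, consider one or two independent copies of any of the three security games, with an adversary of cost $Q$. There are at most four honest secrets, each containing $\lambda$ uniform bits. They are distinct except with probability $O(2^{-\lambda})$. Let $P_A$ consist of their $\mathsf{Key}$ queries and apply Lemma 3 with $E=P_B=\emptyset$ and $n_0=\lambda-1$, taking $T$ large enough to cover the game.

The honest handles are uniform distinct strings, independent of the secrets and of $R$. For a zero circuit on two honest handles, either one of the cell's two bits is uniform and independent of these variables, because it is masked by private randomness. This holds jointly over distinct cells.

Hence, when the adversary runs on $L_\emptyset$, its view is independent of the secrets and the challenge bits, up to the coupling error. Its traces contain at most $4Q$ queries, so they meet $P_A$ with probability $O(Q2^{-\lambda})$. Lemma 3(b) transfers this conclusion to $O$. For polynomial $Q$, the total error is $\mathrm{poly}(\lambda)2^{-\lambda}$.

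Finally, let $\Delta_O$ be the adversary's success probability minus its failure probability for a fixed oracle. Applying the above to two independent copies gives $\mathbb E_O\Delta_O^2\le\mathrm{poly}(\lambda)2^{-\lambda}$. Markov's inequality and Borel–Cantelli show that $\Delta_O$ is negligible for almost every $O$. ∎
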